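\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand*\E{\mathbb{E}}
\newcommand*\cL{\mathcal{L}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\norm[1]{\lVert #1\rVert}
\newcommand*\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gap}{gap}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp Bounds for High Order Random Walks\\ and Colorful Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Mass showed that expansion of the links of a simplicial complex has two global consequences: rapid mixing of the high order random walks, and colorful expansion. We determine the optimal bound for each of them, up to absolute constants.

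Suppose that all the link graphs have second eigenvalue at most $\gamma\ge0$, and consider the faces with $n$ vertices. We prove that the worst possible spectral gap of the walk on these faces is $(\gamma+1/n)(1-\gamma)^n$, up to a factor of $5$. For fixed $\gamma>0$ this improves the bound $(1-\gamma)^n/n$ of Alev and Lau by a factor of order $n$.

We further prove that the colorful expansion is $\Omega\big(\sqrt{\gamma+1/n}\,(1-\gamma)^n\big)$, and that this is optimal for all $\gamma\le 1/2$. It follows that sufficiently thick Ramanujan complexes are {\em optimal} bounded degree colorful expanders, and that the basis exchange graph of every matroid of rank $k$ has vertex expansion $\Omega(1/\sqrt k)$, like the Boolean cube.
\end{abstract}

\section{Introduction}
A central feature of high dimensional expanders is that their global behavior can be read from their links. Kaufman and Mass~\cite{KM17} established this for random walks. They showed that if the links of a $d$-dimensional complex look random up to an error of order $2^{-d}$, then every coloring of the $i$-faces with two colors leaves many $(i+1)$-faces that see both colors. They named this property {\em colorful expansion}, and deduced from it that the walk on the $i$-faces mixes rapidly. Their bounds on the expansion and on the spectral gap are both $2^{-\Theta(d^2)}$.

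\paragraph{On rapid mixing.} The mixing theorem was strengthened by Dinur and Kaufman~\cite{DK17}, by Kaufman and Oppenheim~\cite{KO20}, and then by Alev and Lau~\cite{AL20}. If all the link graphs have second eigenvalue at most $\gamma$, the last of these works gives a spectral gap of at least $(1-\gamma)^n/n$ for the walk on faces with $n$ vertices. This bound has two losses, the factor $1/n$ and the exponential factor. We will see that one never has to pay both in full.

\paragraph{On colorful expansion.} The spectral gap is a lower bound on colorful expansion. Even with perfect links, this gives only order $1/n$, whereas the majority coloring of the complete complex suggests that the truth is $1/\sqrt n$. The same discrepancy separates the spectral gap of the Boolean cube from its vertex expansion.

\paragraph{Question.} {\em How much mixing, and how much colorful expansion, do the links guarantee?}
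\bigskip

We answer both parts up to absolute constants.

\subsection{High dimensional simplicial complexes}
Let $X$ be a finite pure $d$-dimensional complex, and let $X(i)$ be its set of faces with $i+1$ vertices. We allow any probability distribution $\pi$ of full support on $X(d)$; the setting of~\cite{KM17} is that of uniform $\pi$. Draw a face from $\pi$, list its vertices as $v_1,\dots,v_{d+1}$ in a uniformly random order, and put $\sigma_j=\{v_1,\dots,v_j\}$. The {\em norm} of $W\subseteq X(i)$ is $\norm W=\Pr[\sigma_{i+1}\in W]$.

The {\em link} of a face $\sigma$ with $j$ vertices is $X_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in X\}$, with the conditional distribution. For $j\le d-1$, its {\em graph} has edge weights given by the law of $(v_{j+1},v_{j+2})$ conditioned on $\sigma_j=\sigma$. Let $\gamma_j$ be an upper bound on the second eigenvalues of the random walks on all these graphs. Equivalently, for every function $g$,
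\begin{equation}\label{local}
\Cov\big(g(v_{j+1}),g(v_{j+2})\mid\sigma_j\big)\le\gamma_j\Var\big(g(v_{j+1})\mid\sigma_j\big).
\end{equation}

\begin{dfn}[Local spectral expander]
For $0\le\gamma<1$, $X$ is a {\em $\gamma$-local spectral expander} if one can take $\gamma_0=\dots=\gamma_{d-1}=\gamma$. No assumption is made on negative eigenvalues.
\end{dfn}

Let $0\le i<d$ and $n=i+1$. The {\em walk on dimension $i$} is the reversible chain whose stationary step goes from $\sigma_n$ to $\sigma_{n-1}\cup\{v_{n+1}\}$. Its spectral gap is
\[
\gap_i(X)=\min_{F\text{ nonconstant}}\frac{\frac12\E\big(F(\sigma_n)-F(\sigma_{n-1}\cup\{v_{n+1}\})\big)^2}{\Var F(\sigma_n)}.
\]

\begin{dfn}[Colorful expansion]
For $W\subseteq X(i)$, let $\psi(W)$ be the set of $(i+1)$-faces that contain both an $i$-face in $W$ and an $i$-face outside $W$. Put
\[
\epsilon_i(X)=\min_{0<\norm W\le 1/2}\frac{\norm{\psi(W)}}{\norm W}.
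\]
\end{dfn}

The letters $c,C$ denote positive absolute constants, which may change from line to line.

\subsection{Our contribution}

\subsubsection{Rapid mixing criterion}
\begin{thm}[Sharp mixing, informal; see Theorems~\ref{mixing} and~\ref{glued}]\label{inf-mixing}
Every $\gamma$-local spectral expander satisfies
\[
\gap_i(X)\ge\max\Big\{\frac1{i+1},\frac\gamma4\Big\}(1-\gamma)^{i+1}\qquad(0\le i<d),
\]
and this cannot be improved by more than a factor of $5$.
\end{thm}

This is stronger than the Alev--Lau bound as soon as $\gamma>4/(i+1)$. For smaller $\gamma$ their bound already has the right order.

\subsubsection{Colorful expansion}
\begin{thm}[Sharp colorful expansion, informal; see Theorems~\ref{colorful} and~\ref{tight}]\label{inf-colorful}
Every $\gamma$-local spectral expander satisfies
\[
\epsilon_i(X)\ge c\,\sqrt{\gamma+\frac1{i+1}}\;(1-\gamma)^{i+1}\qquad(0\le i<d),
\]
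and for $\gamma\le1/2$ this is optimal up to the value of $c$.
\end{thm}

The best earlier bound that we know is $\epsilon_i\ge\gap_i\ge(1-\gamma)^{i+1}/(i+1)$. We gain a factor of order at least $\sqrt i$ for every $\gamma$, including $\gamma=0$. Our constant $c$ is very small, and we have not tried to optimize it.

\begin{rem}
The hypothesis of~\cite{KM17} is $\alpha$-skeleton expansion: in every link, each vertex set $S$ spans edges of norm at most $\norm S(\norm S+\alpha)$. For $\alpha<1/2$ the link graphs then have conductance at least $1/2-\alpha$. By Cheeger's inequality~\cite{SJ89}, both theorems apply with $1-\gamma=(1/2-\alpha)^2/2$.
\end{rem}

\paragraph{Informal overview of the proofs.} Reveal the vertices of a random face one at a time, and follow the conditional variance of a function. There are two known ways to control it, and each loses a factor $n$. We observe that one of them incurs this loss only near the last vertices, and the other only near the first. Theorem~\ref{inf-mixing} comes from switching between them halfway.

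Theorem~\ref{inf-colorful} takes most of the work. The argument above reduces it to a set $A$ of top faces, with $k$ vertices each, when $\gamma\le c/k$. Once only $O(1)$ vertices are hidden, the conditional variance of $\mathbf 1_A$ is at most a constant times the measure of the boundary of $A$. If each vertex is revealed at rate $1$, this happens at time $\ln k$. The variance may decay like $e^{-t}$, which gives only $1/k$. We construct a potential that decays no faster than $e^{-t/2}$, as follows.
\begin{enumerate}
\item We measure the correlation $N$ of $\mathbf 1_A$ with linear functions that have no large coefficient.
\item We reveal more slowly the vertices that have a large influence on $A$.
\item If $N$ is small, then a quantity comparable to the variance decays at rate at most $1/2$. If $N$ is large, then $N$ itself decays at rate at most $1/2$, up to an integrable error.
\end{enumerate}
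Unequal rates tilt the conditional distribution, which could destroy the expansion of the links. We prevent this by keeping all the rates above a slowly varying floor.

\subsubsection{Explicit construction}
\begin{thm}[Optimal colorful expanders, informal; see Theorem~\ref{ramanujan}]
In every dimension there is an explicit bounded degree family with $\epsilon_i\ge c/\sqrt{i+1}$ for all $i<d$. No bounded degree family does better, apart from the constant.
\end{thm}

\subsection{Related work}
The closest earlier result is that of Alev and Lau~\cite{AL20}. Another local-to-global bound was found in~\cite{CLV21,GM20}; Guo and Mousa show that it is no stronger for spectral profiles consistent with trickling down. The Alev--Lau bound is still the general estimate quoted in~\cite{CL26} and rederived in~\cite{Hay26}. The inequalities in our Lemma~\ref{mono} are essentially known: parts (a) and (b) are the inductive step of~\cite{AL20}, and part (c) is the usual variance estimate for coordinate-by-coordinate localization~\cite{CE22}. What we add for mixing is their combination and the matching example.

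On the cube, vertex expansion of order $1/\sqrt k$ is due to Harper~\cite{Har66}, and stronger inequalities are due to Talagrand~\cite{Tal93} and Bobkov~\cite{Bob97}. Chen, Chen and Zhang~\cite{CCZ26} study inequalities of Talagrand's type for more general measures by way of curvature. For matroids, the known results include spectral and edge expansion~\cite{ALOV24} and entropy inequalities~\cite{CGM21,Erc26}. For balanced sets they give vertex expansion of order $1/k$.

Our revealing process is a variant, with adaptive rates, of the negative fields localization of Chen and Eldan~\cite{CE22}, which is related to the field dynamics of~\cite{CFYZ21}. The idea of proving isoperimetry by following the gradient of a martingale appears, for Gaussian and product measures, in~\cite{BM00,EG22}.

\subsection{Organization of this paper}
Section~\ref{sec-color} proves the lower bound on colorful expansion, and Section~\ref{sec-mix} the lower bound on the spectral gap. Section~\ref{sec-constr} gives the extremal complex for mixing and the bounded degree family. The appendix gives the extremal complexes for colorful expansion.

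\section{Colorful expansion}\label{sec-color}
We prove a vertex isoperimetric inequality, from which colorful expansion follows. For $A\subseteq X(k-1)$, let $\partial A$ be the set of faces in $X(k-1)\setminus A$ that share $k-1$ vertices with a face of $A$.

\begin{thm}[Colorful expansion criterion]\label{colorful}
Let $X$ be a $d$-dimensional $\gamma$-local spectral expander. For $1\le k\le d+1$ and $A\subseteq X(k-1)$,
\begin{equation}\label{iso}
\norm{\partial A}\ge c\sqrt{\gamma+1/k}\;(1-\gamma)^{k-1}\,\norm A(1-\norm A).
\end{equation}
Moreover, $\epsilon_i(X)\ge c\sqrt{\gamma+1/(i+1)}\,(1-\gamma)^{i+1}$ for $0\le i<d$.
\end{thm}

The independent sets of a matroid, with uniform weights on the bases, form a $0$-local spectral expander~\cite{ALOV24}. Hence in rank $k$, every set $A$ of at most half the bases has $|\partial A|\ge c|A|/\sqrt k$.

Passing to a skeleton with the induced distribution does not change the remaining link graphs. So when proving~\eqref{iso} we assume that the top faces have $k$ vertices. We give the definitions, state three propositions, deduce the theorem, and then prove the propositions.

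\subsection{Definitions}
Fix $A$ and put $f=\mathbf 1_A$. The definitions use two constants, a large $R_0$ and a small $c_1\le1$, chosen in this order. They concern the case $k\gamma\le c_1$.

\paragraph{The schedule.} Let $T=\ln k$, and for $0\le t\le T$ put
\[
R=1+(R_0-1)(ke^{-t})^{1/4},\qquad \delta=(t+R_0)^{-6/5}+R^{-1/12},\qquad \beta=\delta^{3/4},\qquad b(t)=\frac12\int_0^t\beta .
\]
We have $R\ge R(T)=R_0$, so $\delta$ and $\beta$ are uniformly small when $R_0$ is large. From $R'=-(R-1)/4$ we get
\begin{equation}\label{schedule}
R'\le-\frac R8,\qquad (R^4)'=R^3-R^4,\qquad \delta'\le\frac\delta{48},\qquad R^{-1/2}\le\delta^6,\qquad\int_0^T\delta\le 101.
\end{equation}
The last bound uses $(R^{-1/12})'\ge R^{-1/12}/96$. Also $R^4\le R_0^4ke^{-t}$ and $b(t)\ge5(t+R_0)^{1/10}-5R_0^{1/10}$. So we can choose $c_1=c_1(R_0)$ such that $k\gamma\le c_1$ implies
\begin{equation}\label{fields}
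2\gamma R^4e^{t-b(t)}\le 2c_1R_0^4e^{-b(t)}\le\delta\qquad(0\le t\le T).
\end{equation}

\begin{dfn}[States]
A {\em state} is a triple $(\sigma,x,t)$ with $\sigma\in X$, $t\in[0,T]$ and $x\in[e^{-t},e^{-b(t)}]^{X(0)}$, such that $m:=k-|\sigma|\le R(t)^4$. It carries the distribution $\nu$ on top faces $\tau\supseteq\sigma$ given by $\nu(\tau)\propto\pi(\tau)\prod_{v\in\tau}x_v$. We put
\[
r=\nu(A),\qquad y=r(1-r),\qquad z=\nu(\partial A),\qquad p_v=\nu(v\in\tau)\quad(v\in X_\sigma(0)).
\]
\end{dfn}

The states form a compact set. The {\em children} of a state are the states $(\sigma\cup\{v\},x,t)$ with $v\in X_\sigma(0)$. For a function $H$ on states, write $H_v$ for its value at such a child, and $\Delta_vH=H_v-H$. For a function $F$ on top faces, $\Delta F$ means $\Delta(\E_\nu F)$. The vector of {\em influences} is $a=\Delta f$.

Sums involving $p_v$ run over $X_\sigma(0)$, so $\sum p_v=m$. Put $\ip\theta{\theta'}=\sum p_v\theta_v\theta'_v$ and $|\theta|_p^2=\ip\theta\theta$. Products of vectors are taken coordinatewise. For $\ell_\theta(\tau)=\sum_{v\in\tau}\theta_v$ we have
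\begin{equation}\label{adjoint}
\Cov_\nu(F,\ell_\theta)=\ip{\Delta F}{\theta}.
\end{equation}
In particular $\sum p_va_v=0$, and the operator $K\theta=\Delta\ell_\theta$ is self-adjoint and positive semidefinite.

\begin{dfn}[Drift]
Given a state with $t<T$ and $m<R^4$, and {\em rates} $u\in[\beta,1]^{X(0)}$, put
\[
\cL H=\frac{d}{ds}\Big|_{s=0^+}H(\sigma,xe^{-su},t+s)+\sum u_vp_v\Delta_vH .
\]
\end{dfn}

The curve stays in the set of states for small $s\ge0$, since $b'=\beta/2$. Rates outside $X_\sigma(0)$ play no role, and we set them to $1$. One may think of $\cL$ as the generator of the process that reveals each vertex $v$ of the random face at rate $u_v$, but we will only use the formula. The derivative of $\E_\nu F$ along the curve is $-\Cov_\nu(F,\ell_u)$, so~\eqref{adjoint} gives
\begin{equation}\label{harmonic}
\cL(\E_\nu F)=0.
\end{equation}
If $H$ is vector valued and $\Psi$ is differentiable at its current value, then
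\begin{equation}\label{chain}
\cL\Psi(H)=\nabla\Psi(H)\cdot\cL H+\sum u_vp_v\big[\Psi(H_v)-\Psi(H)-\nabla\Psi(H)\cdot\Delta_vH\big].
\end{equation}

\paragraph{A substitute for the variance.} Before choosing $R_0$, we fix $r_0\in(0,1/2)$ and a concave $C^2$ function $\varphi$ on $[0,1]$ such that
\[
\varphi(s)=\varphi(1-s),\qquad \varphi(s)=100s\ \text{ on }[0,r_0],\qquad |\varphi''(s)|\le\frac1{6400\,s(1-s)}.
\]
To construct it, let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi(0)=0$ and $\varphi'(s)=100\chi(L^{-1}\ln(1/s))$ on $(0,1/2]$, for a large constant $L$. By concavity, $cy\le\varphi(r)\le200y$.

\begin{dfn}[Potential]
At a state, put $U(\theta)=\Cov_\nu(f,\ell_\theta)=\ip a\theta$ and $Q(\theta)=|\theta|_p^2$. Define
\[
N=\max_{\theta\in[-1,1]^{X(0)}}\frac{U(\theta)}{\sqrt{Q(\theta)+R}},\qquad G=\max\big\{\varphi(r),\;N-\delta y^{1/4}\big\}.
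\]
\end{dfn}

Both are continuous functions of the state, and $0\le N\le m\,\E_\nu|f-r|=2my$.

\subsection{Main propositions}
The first proposition reduces the theorem to the case $k\gamma\le c_1$.

\begin{pro}[Variance that survives in the links]\label{survive}
Let $X$ be a $\gamma$-local spectral expander, and let $1\le m\le k$ with $\gamma m\le1$. For every function $F$ of $\sigma_k$,
\[
\E\Var(F\mid\sigma_{k-m})\ge\frac m7\Big(\gamma+\frac1k\Big)(1-\gamma)^{k-1}\Var F .
\]
\end{pro}

The other two assume that $X$ is a $\gamma$-local spectral expander with $k\gamma\le c_1$. The second says that the tilts we allow preserve expansion.

\begin{pro}[Tilted links expand]\label{tilted}
At every state, $0\preceq K\preceq(1+\delta)I$. Moreover $|\Delta F|_p^2\le2\Var_\nu F$ for every $F$, and $z\ge4^{-m}y$.
\end{pro}

The third is the source of the square root.

\begin{pro}[The potential decays at rate one half]\label{drift}
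There is an absolute constant $C_0$ with the following property. At every state with $t<T$, $m<R^4$ and $G>0$, there are rates $u$ and a function $\widetilde G\le G$ on the states, equal to $G$ at the given state, such that $\cL\widetilde G$ exists and
\[
\text{\rm(i)}\quad\cL\widetilde G\ge-\Big(\frac12+C_0\delta\Big)G,\qquad\qquad
\text{\rm(ii)}\quad\sum u_vp_v\widetilde G_v\ge(m-R^3)G.
\]
\end{pro}

\subsection{Proof of Theorem~\ref{colorful}}
\paragraph{The case $k\gamma\le c_1$.} Put $w(t)=\exp\big(-\int_t^T(\frac32+(C_0+1)\delta)\big)$ and
\[
H=w\,(R^4-m)\,G-C_1z .
\]
At $t=T$ we have $m\le R_0^4$, and $G\le(200+2m)4^mz$ by Proposition~\ref{tilted}. So we can choose $C_1=C_1(R_0)$ such that $H\le0$ whenever $t=T$.

We claim that $H\le 0$ at all states. Otherwise, take a state at which $H$ attains a positive maximum. There $t<T$, $m<R^4$ and $G>0$. Take $u$ and $\widetilde G$ from Proposition~\ref{drift}, and define $\widetilde H$ by replacing $G$ with $\widetilde G$. Then $\widetilde H$ is maximal at the same state, so $\cL\widetilde H\le0$. On the other hand, $\cL z=0$, and $m$ drops by one at every child. Hence
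\begin{align*}
\cL\widetilde H&=w'(R^4-m)G+w\Big[(R^4-m)\cL\widetilde G+(R^3-R^4)G+\sum u_vp_v\widetilde G_v\Big]\\
&\ge w(R^4-m)G\Big[\frac{w'}w-\frac12-C_0\delta-1\Big]=w(R^4-m)G\,\delta>0.
\end{align*}
This contradiction proves the claim.

At the state $(\emptyset,\mathbf 1,0)$ we have $R^4-m\ge k$, and $w(0)\ge ck^{-3/2}$ by~\eqref{schedule}. Since $G\ge cy$, the claim gives
\begin{equation}\label{core}
\norm{\partial A}\ge ck^{-1/2}\norm A(1-\norm A).
\end{equation}

\paragraph{General $\gamma$.} Let $m$ be the largest integer in $[1,k]$ with $m\gamma\le c_1$, or $m=1$ if there is none. Then $\gamma m\le1$ and $m\ge c/(\gamma+1/k)$. Inequality~\eqref{core} applies in the link of $\sigma_{k-m}$; for $m=1$ this link is vacuously a $0$-local spectral expander. A boundary face inside the link gives a face of $\partial A$. Averaging over the links and using Proposition~\ref{survive},
\[
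\norm{\partial A}\ge\frac c{\sqrt m}\,\E\Var(f\mid\sigma_{k-m})\ge c\sqrt m\,\Big(\gamma+\frac1k\Big)(1-\gamma)^{k-1}\Var f,
\]
which proves~\eqref{iso}.

\paragraph{Colorful expansion.} Let $W\subseteq X(i)$ with $\norm W\le1/2$. Put $k=i+2$, and let $A$ be the set of $(i+1)$-faces all of whose $i$-faces are in $W$. Then $\partial A\subseteq\psi(W)$ and $\norm W-\norm{\psi(W)}\le\norm A\le\norm W$. By~\eqref{iso}, $\norm{\psi(W)}\ge g\,(\norm W-\norm{\psi(W)})$, where $g=c\sqrt{\gamma+1/k}\,(1-\gamma)^{i+1}\le1$. Therefore $\norm{\psi(W)}\ge g\norm W/2$.
\qed

\subsection{Proofs of the main propositions}

\subsubsection{Proof of Proposition~\ref{survive}}
We state the next lemma for all $k\le d+1$, since Section~\ref{sec-mix} uses it too. Let $F$ be a function of $\sigma_k$, and put
\[
F_j(\sigma_j)=\E[F\mid\sigma_j],\qquad V_j=\E\Var(F\mid\sigma_j),\qquad D_j=V_{j-1}-V_j=\E\big(F_j(\sigma_j)-F_{j-1}(\sigma_{j-1})\big)^2.
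\]
For $1\le j\le\min\{k,d\}$ put $\cE_j=\frac12\E\big(F_j(\sigma_j)-F_j(\sigma_{j-1}\cup\{v_{j+1}\})\big)^2$.

\begin{lem}[Comparing consecutive dimensions]\label{mono}
The following hold.
\begin{enumerate}
\item[(a)] $\cE_j\ge(1-\gamma_{j-1})D_j$ for $1\le j\le\min\{k,d\}$.
\item[(b)] $(j+1)D_{j+1}\ge j\,\cE_j$ for $1\le j<k$.
\item[(c)] $V_{j+1}/(k-j-1)\ge(1-\gamma_j)V_j/(k-j)$ for $0\le j\le k-2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), condition on $\sigma_{j-1}$ and apply~\eqref{local} to $g(v)=F_j(\sigma_{j-1}\cup\{v\})$.

For (b), condition on $\sigma_{j+1}=\tau$ and consider the $j+1$ numbers $F_j(\tau\setminus\{v\})$. Half the mean square difference of two of them, with distinct indices, is $(j+1)/j$ times their variance. Their variance is at most their mean square distance from $F_{j+1}(\tau)$. Now average over $\tau$.

For (c), condition on $\sigma_j$. Put $m=k-j$, $g(v)=F_{j+1}(\sigma_j\cup\{v\})-F_j(\sigma_j)$, $s=\E g(v_{j+1})^2$ and $\ell=\sum_{l=j+1}^kg(v_l)$. Then $\Cov(F,\ell)=ms$, and $\Var\ell\le m(1+(m-1)\gamma_j)s$ by~\eqref{local}. Cauchy--Schwarz gives $s\le\frac{1+(m-1)\gamma_j}m\Var F$. Averaging over $\sigma_j$ gives $V_j-V_{j+1}\le\frac{1+(m-1)\gamma_j}mV_j$, which is (c).
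\end{proof}

\begin{proof}[Proof of Proposition~\ref{survive}]
Put $J=k-m$ and $h=\lfloor k/2\rfloor$. Part (c) gives
\[
V_J\ge\frac mk(1-\gamma)^{k-1}V_0,\qquad V_h\ge\frac12(1-\gamma)^hV_0.
\]
Since $\max\{1/k,\gamma/6\}\ge(\gamma+1/k)/7$, it remains to show that $V_J\ge\frac{\gamma m}6(1-\gamma)^{k-1}V_0$. This is clear if $\gamma=0$ or $J\le h$. Otherwise let $h<j\le J<l\le k$. Since $l\le2j$, parts (a) and (b) give $D_j\le2(1-\gamma)^{j-k}D_l$. Averaging over $l$ gives $D_j\le2(1-\gamma)^{j-k}V_J/m$. Thus
\[
V_h=V_J+\sum_{j=h+1}^JD_j\le\frac{3(1-\gamma)^{h+1-k}}{\gamma m}\,V_J,
\]
and the lower bound on $V_h$ completes the proof.
\end{proof}

\subsubsection{Proof of Proposition~\ref{tilted}}
We use Oppenheim's trickling down theorem~\cite{Opp18} in the following form. {\em Suppose that a weighted pure complex has top faces with $m\ge2$ vertices, that all its link graphs are connected, and that the links of faces with $m-2$ vertices have second eigenvalue at most $\lambda\in[0,1/m]$. Then the graph of the complex has second eigenvalue at most $\lambda/(1-(m-2)\lambda)$.}

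Let $\Lambda=e^{t-b(t)}$, so that $x_v\le\Lambda x_{v'}$ for all $v,v'$. Suppose $m\ge2$, and consider the link of a face with $k-2$ vertices that contains $\sigma$. Let $\omega(v,v')$ and $\deg(v)$ be its edge weights and degrees under $\pi$. Under $\nu$ the weights are proportional to $\omega(v,v')x_vx_{v'}$, and the degrees of these weights satisfy $\deg_x(v)\ge x_v^2\deg(v)/\Lambda$. On the hyperplane $\sum\deg(v)x_vg_v=0$ we have
\[
\sum_{v,v'}\omega(v,v')x_vx_{v'}g_vg_{v'}\le\gamma\sum_v\deg(v)x_v^2g_v^2\le\gamma\Lambda\sum_v\deg_x(v)g_v^2 .
\]
By the Courant--Fischer theorem, the tilted link has second eigenvalue at most $\gamma\Lambda$. Tilting preserves connectivity, and $2m\gamma\Lambda\le\delta\le 1/2$ by~\eqref{fields}. So the graph of $X_\sigma$ under $\nu$ has second eigenvalue at most $2\gamma\Lambda$. As in Lemma~\ref{mono}(c),
\[
\ip{K\theta}\theta=\Var_\nu\ell_\theta\le\big(1+2(m-1)\gamma\Lambda\big)|\theta|_p^2\le(1+\delta)|\theta|_p^2 .
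\]
For $m\le1$ the final bound is trivial.

Taking $\theta=\Delta F$ in~\eqref{adjoint} and using Cauchy--Schwarz gives $|\Delta F|_p^2\le(1+\delta)\Var_\nu F$.

Finally, $\nu$ is the mixture of the distributions of its children with weights $p_v/m$. For $m\ge2$,
\[
\sum\frac{p_v}my_v=y-\frac{|a|_p^2}m\ge\Big(1-\frac{1+\delta}2\Big)y\ge\frac y4,\qquad\sum\frac{p_v}mz_v=z.
\]
If $m=0$ then $y=0$. If $m=1$ and $r>0$ then $z=1-r\ge y$. So $z\ge4^{-m}y$ by induction.
\qed

\subsubsection{Proof of Proposition~\ref{drift}}
In this proof $c$ and $C$ do not depend on $R_0$, so $\delta$, $\beta$ and $1/R$ may be assumed small in terms of them. Since $G>0$, we have $y>0$ and $m\ge1$. Proposition~\ref{tilted} gives
\begin{equation}\label{basic}
N^2\le|a|_p^2\le2y<1 .
\end{equation}
For a concave function $\Phi$, write $B_\Phi(s)=\Phi(r)+\Phi'(r)s-\Phi(r+s)$. This is a nonnegative convex function of $s$ that vanishes at $0$. By~\eqref{harmonic} and~\eqref{chain},
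\begin{equation}\label{bregman}
\cL\Phi(r)=-\sum u_vp_vB_\Phi(a_v).
\end{equation}
The next two lemmas treat the two terms of the maximum that defines $G$.

\begin{lem}[Small correlation]
The proposition holds if $G=\varphi(r)$.
\end{lem}
\begin{proof}
Take $\widetilde G=\varphi(r)$. Call $v$ {\em light} if $|a_v|\le1/R$ and {\em heavy} otherwise. Put $u_v=1$ for light vertices and $u_v=\beta$ for heavy ones. Since $\varphi''$ is bounded,
\begin{equation}\label{crude}
\sum p_vB_\varphi(a_v)\le C|a|_p^2\le CG .
\end{equation}
So the heavy vertices contribute at most $C\beta G\le G/4$ to the sum in~\eqref{bregman}.

If $\min\{r,1-r\}\le r_0/2$, the light vertices contribute nothing, because $\varphi$ is linear near the endpoints. Otherwise $G\ge50r_0$, so $N\le G+\delta\le2G$. Let $P=\sum_{\rm light}p_va_v^2$. Testing the definition of $N$ with $\theta_v=Ra_v$ on the light vertices, and $0$ elsewhere, gives $N\ge P/\sqrt{P+1/R}$. Hence $P\le\max\{2N^2,1/R\}\le8G^2$. Here $1/R\le y/2$, so Taylor's theorem gives $B_\varphi(a_v)\le a_v^2/(6400y)$ for light $v$. The light vertices therefore contribute at most $8G^2/(6400y)\le G/4$. This proves (i).

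For (ii), note that $\sum_{\rm heavy}p_v\le R^2|a|_p^2\le CR^2G$. Using $\sum p_va_v=0$ and~\eqref{crude},
\[
\sum u_vp_v\varphi(r+a_v)\ge mG-\sum p_vB_\varphi(a_v)-\varphi(1/2)\sum_{\rm heavy}p_v\ge(m-CR^2)G\ge(m-R^3)G.\qedhere
\]
\end{proof}

\begin{lem}[Large correlation]
The proposition holds if $G>\varphi(r)$.
\end{lem}
\begin{proof}
Put $\eta=\delta y^{1/4}$, so that $N=G+\eta$. From $\eta\le N\le\sqrt{2y}$ we obtain
\begin{equation}\label{range}
y\ge\delta^4/4,\qquad N\ge G\ge cy\ge c\delta^4,\qquad 4/\sqrt R\le4\delta^6\le\delta G.
\end{equation}
Fix a maximizer $\theta$ in the definition of $N$. With $\theta$ fixed, regard $U$, $Q$ and $S=Q+R$ as functions of the state, and take $\widetilde G=U/\sqrt S-\eta$. At the given state put
\[
\lambda=U/S=N/\sqrt S,\qquad q=Q/S.
\]

\smallskip\noindent{\em Step 1: the rates.} The derivative of $U/\sqrt S$ in $\theta_v$ is $p_v(a_v-\lambda\theta_v)/\sqrt S$. So $\theta_v$ is the truncation of $a_v/\lambda$ to $[-1,1]$. Consequently $U=\lambda Q+\sum p_v(|a_v|-\lambda)_+$, that is, $\sum p_v(|a_v|-\lambda)_+=\lambda R$. Put
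\[
u^0_v=\min\{1,\lambda/|a_v|\},\qquad u_v=\max\{u^0_v,\beta\},
\]
so that $u^0a=\lambda\theta$. We have $1-u_v\le\theta_v^2$ and $1-u_v\le(|a_v|-\lambda)_+/\lambda$. Therefore
\begin{equation}\label{slow}
\sum(1-u_v)p_v\le\min\{Q,R\}.
\end{equation}

\smallskip\noindent{\em Step 2: the drifts of $U$ and $S$.} Since $U=\E_\nu[f\ell_\theta]-\E_\nu f\,\E_\nu\ell_\theta$, equations~\eqref{harmonic} and~\eqref{chain} give $\cL U=-\ip{ua}{K\theta}$. Write $ua=\lambda\theta+e$, where $|e_v|=(\beta|a_v|-\lambda)_+$. Then $|e|_p^2\le2\beta^2y$. Also $|e_v|\le\beta^2a_v^2/(4\lambda)$, so $\ip e\theta\le\beta^2y/(2\lambda)$. The operator $\bar K=(1+\delta)I-K$ satisfies $0\preceq\bar K\preceq2I$. Completing the square,
\[
\ip{\lambda\theta+e}{\bar K\theta}\ge-\frac{\ip e{\bar Ke}}{4\lambda}\ge-\frac{\beta^2y}\lambda.
\]
It follows that
\begin{equation}\label{driftU}
\cL U=-(1+\delta)\big(\lambda Q+\ip e\theta\big)+\ip{\lambda\theta+e}{\bar K\theta}\ge-(1+\delta)\lambda Q-\frac{2\beta^2y}\lambda .
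\end{equation}
Next, $Q=\E_\nu\ell_{\theta^2}-\sum_{v\in\sigma}\theta_v^2$. By~\eqref{harmonic}, \eqref{slow} and~\eqref{schedule},
\begin{equation}\label{driftS}
\cL S=-\sum u_vp_v\theta_v^2+R'\le-Q+\min\{Q,R\}-R/8 .
\end{equation}

\smallskip\noindent{\em Step 3: the drift of $U/\sqrt S$.} We have $\Delta S=(K-I)\theta^2$, so $|\Delta S|_p\le\sqrt Q$. Let $F=(f-r)(\ell_\theta-\E_\nu\ell_\theta)$, with both means taken at the given state. Then $\Delta U=\Delta F-a\,K\theta$ and $\Var_\nu F\le\Var_\nu\ell_\theta\le2Q$. By Proposition~\ref{tilted} and $|a_v|\le1$, we get $|\Delta U|_p\le4\sqrt Q$.

For $\Psi(U,S)=U/\sqrt S$, the bracket in~\eqref{chain} equals
\[
\Delta_vU\,\big(S_v^{-1/2}-S^{-1/2}\big)+U\Big(S_v^{-1/2}-S^{-1/2}+\frac{\Delta_vS}{2S^{3/2}}\Big).
\]
The second term is nonnegative by convexity. Since $S_v\ge R$, the first is at least $-|\Delta_vU||\Delta_vS|/(S\sqrt R)$. So by Cauchy--Schwarz the sum in~\eqref{chain} is at least $-4/\sqrt R$. Substituting~\eqref{driftU} and~\eqref{driftS},
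\begin{equation}\label{driftN}
\cL\frac U{\sqrt S}\ge\Big(-\min\Big\{q,\frac12\Big\}+\frac{1-q}{16}-\delta\Big)N-\frac{2\beta^2y}N-\frac4{\sqrt R}.
\end{equation}
Here we used $-q+\frac12(q-\min\{q,1-q\})=-\min\{q,\frac12\}$.

\smallskip\noindent{\em Step 4: the drift of $\eta$.} The function $\Phi(s)=(s(1-s))^{1/4}$ satisfies $\Phi''(s)\le-\frac18(s(1-s))^{-7/4}$. Since $\lambda\le R^{-1/2}\le y$, we have $s(1-s)\le2y$ for $s$ between $r$ and $r+\lambda\theta_v$. By convexity of $B_\Phi$ and Taylor's theorem,
\[
u_vB_\Phi(a_v)\ge B_\Phi(u_v^0a_v)=B_\Phi(\lambda\theta_v)\ge\frac{\lambda^2\theta_v^2}{64\,y^{7/4}} .
\]
Now $\lambda^2Q=qN^2$, so~\eqref{bregman} and~\eqref{schedule} give
\begin{equation}\label{drifteta}
-\cL\eta\ge-\frac\eta{48}+\frac{q\,\eta N^2}{64y^2}.
\end{equation}

\smallskip\noindent{\em Step 5: proof of (i).} We add~\eqref{driftN} and~\eqref{drifteta}. The bounds $N\ge\eta$ and $N\ge cy$ imply
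\begin{equation}\label{interp}
N^2\ge\eta^{4/3}(cy)^{2/3}\ge c\delta^{4/3}y,\qquad \eta N^3\ge\eta^{4/3}(cy)^{8/3}\ge c\delta^{4/3}y^3 .
\end{equation}
Recall that $\beta^2=\delta^{3/2}$. If $q\le1/50$, then~\eqref{range} and the first bound in~\eqref{interp} give
\[
\cL\widetilde G\ge\Big(\frac1{25}-\frac1{48}-2\delta-C\delta^{1/6}\Big)N\ge0 .
\]
If $q>1/50$, then $N=G+\eta$ and~\eqref{range} give
\[
\cL\widetilde G\ge-\Big(\frac12+2\delta\Big)G+\Big(\frac{\eta N^2}{6400y^2}-\frac{2\beta^2y}N\Big)+\Big(\frac{\eta N^2}{6400y^2}-\eta\Big).
\]
The middle term is nonnegative by the second bound in~\eqref{interp}. If $\min\{r,1-r\}\le r_0$, then $N\ge\varphi(r)\ge100y$, and the last term is nonnegative too. Otherwise $G\ge100r_0$, and the last term is at least $-\delta\ge-\delta G/(100r_0)$. So (i) holds with $C_0=2+1/(100r_0)$.

\smallskip\noindent{\em Step 6: proof of (ii).} By Step 3 and the concavity of $\Phi$,
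\[
\Delta_v\widetilde G\ge-\frac{|\Delta_vU|}{\sqrt S}-\frac{N|\Delta_vS|}{2S}-\frac{|\Delta_vU||\Delta_vS|}{S\sqrt R}-\frac{\delta|a_v|}{4y^{3/4}} .
\]
Cauchy--Schwarz, \eqref{basic} and~\eqref{range} give $\sum u_vp_v\Delta_v\widetilde G\ge-10\sqrt m\ge-10R^2$. By~\eqref{slow}, $\sum u_vp_v\ge m-R$. Since $G\ge c\delta^4\ge cR^{-1/3}$,
\[
\sum u_vp_v\widetilde G_v\ge(m-R)G-10R^2\ge(m-R^3)G.\qedhere
\]
\end{proof}

\section{Rapid mixing of high order random walks}\label{sec-mix}
We allow a different eigenvalue bound $\gamma_j<1$ in each dimension, and write $\Pi_j=\prod_{l=0}^{j-1}(1-\gamma_l)$.

\begin{thm}[Rapid mixing criterion]\label{mixing}
Let $0\le i<d$ and $n=i+1$. For every integer $0\le h<n$,
\begin{equation}\label{profile}
\gap_i(X)\ge\Pi_n\bigg(\frac{n^2}{n-h}\sum_{j=h+1}^n\frac{\Pi_{j-1}}{j\,\Pi_h}\bigg)^{-1}.
\end{equation}
In particular, a $\gamma$-local spectral expander has $\gap_i(X)\ge g:=\max\{1/n,\gamma/4\}(1-\gamma)^n$. For $i\ge1$, all the nontrivial eigenvalues of the walk have absolute value at most $1-g$.
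\end{thm}

The choice $h=n-1$ gives the Alev--Lau bound $\Pi_n/n$. In the terminology of~\cite{KM17}, the last assertion implies that the walk is $(1-g)$-rapidly mixing. For $i=0$ the lazy walk is $(1-g/2)$-rapidly mixing.

\begin{proof}
Apply Lemma~\ref{mono} with $k=n$ to a function $F$ on $X(i)$. We must bound $\cE_n/V_0$ from below. We use part (c) up to level $h$, and parts (a) and (b) above it. They give
\[
V_h\ge\frac{n-h}n\,\Pi_hV_0,\qquad\qquad\frac{jD_j}{\Pi_{j-1}}\le\frac{nD_n}{\Pi_{n-1}}\le\frac{n\,\cE_n}{\Pi_n}\quad(1\le j\le n).
\]
Substituting both into $V_h=\sum_{j=h+1}^nD_j$ proves~\eqref{profile}.

Now let all $\gamma_j=\gamma>0$, and take $h=\lfloor n/2\rfloor$. Then $n-h\ge n/2$, and $j\ge n/2$ throughout the sum. So the expression in parentheses is at most $4\sum_{l\ge0}(1-\gamma)^l=4/\gamma$. Together with the choice $h=n-1$, this gives $\gap_i(X)\ge g$.

Finally, expanding $\E\big(\sum_{v\in\sigma_{n+1}}F(\sigma_{n+1}\setminus\{v\})\big)^2\ge0$ shows that every eigenvalue is at least $-1/n$. For $n\ge2$ we have $1/n\le1/2\le1-g$.
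\end{proof}

\section{Explicit constructions}\label{sec-constr}
We first show that Theorem~\ref{mixing} is sharp. One unweighted complex serves for all $i$.

\begin{thm}[The slowest walks]\label{glued}
For every $d\ge1$ and every rational $\gamma\in(0,1)$ there is a $d$-dimensional $\gamma$-local spectral expander, with uniform $\pi$, such that for all $1\le n\le d$,
\[
\gap_{n-1}(X)\le\Big(\gamma+\frac1n\Big)(1-\gamma)^n\le5\max\Big\{\frac1n,\frac\gamma4\Big\}(1-\gamma)^n.
\]
\end{thm}
\begin{proof}
Write $\gamma=a/b$. Take $d+1$ classes of vertices, each with $a$ positive, $a$ negative and $b-a$ neutral vertices. The top faces are the transversals that do not contain both a positive and a negative vertex.

Let $\sigma$ miss $m\ge2$ classes. The walk on its link graph is the tensor product of two chains. The first is the walk on the complete graph on the missing classes, with eigenvalues $1$ and $-1/(m-1)$. The second, $P$, gives the law of the vertex in one class conditioned on the vertex in another. If $\sigma$ contains a signed vertex, $P$ has rank one. Otherwise its nonzero eigenvalues come from the induced chain on the three types. A signed type stays put with probability $\gamma$, and otherwise becomes neutral. The neutral type moves to each sign with probability $s=\gamma/(2-(1-\gamma)^{m-1})\in[\gamma/2,\gamma]$. The eigenvalues are $1$, $\gamma$ and $\gamma-2s\in[-\gamma,0]$. So $X$ is a $\gamma$-local spectral expander.

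Let $F\in\{1,-1,0\}$ be the sign of a face with $n$ vertices. Its mean is zero. Put $Z=b^{d+1}/|X(d)|$. An event that forces a positive vertex has $Z$ times the probability that it has when the vertices are independently positive with probability $\gamma$, and neutral otherwise. The same holds for the negative sign. Therefore $\Var F=2Z(1-(1-\gamma)^n)$ and $\cE_n=2Z\gamma(1-\gamma)^n$. The bound follows from $(1-\gamma)^n\le1/(1+n\gamma)$.
\end{proof}

Next we bound the colorful expansion of every large complex from above.

\begin{pro}[Majority colorings]\label{majority}
If two independent copies of $\sigma_{i+1}$ are disjoint with probability at least $1/2$, then $\epsilon_i(X)\le11/\sqrt{i+2}$.
\end{pro}
\begin{proof}
Mark each vertex independently with probability $1/2$. Let $W$ be the set of $i$-faces with at least $s=\lceil(i+1)/2\rceil$ marked vertices. A face is in $\psi(W)$ exactly when it has $s$ marked vertices, so $\E\norm{\psi(W)}\le1/\sqrt{i+2}$. Each $i$-face is in $W$ with the same probability, which lies in $[1/2,3/4]$, and disjoint faces behave independently. Hence $\E\big[\norm W(1-\norm W)\big]\ge3/32$. So some marking has $0<\norm W<1$ and $\norm{\psi(W)}\le11\norm W(1-\norm W)/\sqrt{i+2}$. Take $W$ or its complement.
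\end{proof}

\begin{thm}[Optimal bounded degree colorful expanders]\label{ramanujan}
For every $d$ there is an explicit infinite family of bounded degree $d$-dimensional complexes with $\epsilon_i\ge c/\sqrt{i+1}$ for all $i<d$. In any bounded degree family with uniform $\pi$, all sufficiently large members have $\epsilon_i\le11/\sqrt{i+2}$.
\end{thm}
\begin{proof}
For every $d$ and $\gamma>0$, the Ramanujan complexes of~\cite{LSV05} with large enough thickness give an explicit infinite family of bounded degree $\gamma$-local spectral expanders; see~\cite{DK17}. Take $\gamma=1/(d+1)$ and apply Theorem~\ref{colorful}. In a bounded degree family, the probability that two independent faces meet tends to zero, so Proposition~\ref{majority} gives the second assertion.
\end{proof}

\appendix
\section{Colorful expansion cannot be improved}
The notation introduced in this appendix is independent of that of Section~\ref{sec-color}.

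\begin{thm}\label{tight}
For every $d\ge1$ and $0\le\gamma\le1/2$ there is a weighted $d$-dimensional $\gamma$-local spectral expander with $\epsilon_{d-1}(X)\le C\sqrt{\gamma+1/d}\,(1-\gamma)^d$.
\end{thm}
\begin{proof}
Put $k=d+1$. We will choose large absolute constants $B$ and then $A$. For $\gamma>0$ let $w=\lceil\sqrt{B/\gamma}\,\rceil$, so that $\kappa_0:=(1-\gamma)^{w^2}\ge e^{-8B}$. If $\gamma=0$ or $k<w^2$, a large complete complex suffices by Proposition~\ref{majority}. So assume $k\ge w^2$.

\smallskip\noindent{\em The construction.} Let $\zeta$ have law proportional to the sum of three measures: mass $1$ at $0$, mass $A$ spread uniformly on $[0,\gamma/2]$, and mass $(1+A)e^A$ at $\gamma/2$. Let $\kappa$ be the law of a variable $\Gamma$ that equals $\gamma-\zeta$ with probability $\kappa_0$, and $0$ otherwise. Put $\omega(j)=\cos^2(\pi j/2w)$ for $|j|\le w$, and $\omega(j)=0$ otherwise. Let $t=\lfloor k/2\rfloor$. Draw $\Gamma$, $h\in\{-1,0,1\}$, $\xi\in\{0,1\}^k$ and $x\in\{0,h\}^k$ with joint weight
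\[
\kappa(d\Gamma)\;\omega(|\xi|-t-hw)\Big(\frac\Gamma{1-\Gamma}\Big)^{|x|},
\]
where $|\cdot|$ counts nonzero entries. The symbols $s_j=(\xi_j,x_j)$ are exchangeable. Give them distinct uniformly random labels from a set of size at least $k+1/\gamma$. The labeled symbols form the random top face of $X$.

\smallskip\noindent{\em The coloring.} Let $W$ consist of the $(d-1)$-faces on which at least $t$ of the bits $\xi_j$ equal $1$. Then $\psi(W)$ is the event $|\xi|=t$. It forces $h=0$ and has weight $\binom kt$. Also $\norm W\ge\Pr[h=1]$ and $1-\norm W\ge\Pr[h=-1]$. Since $w\le\sqrt k$, each of these two events has weight at least $c\,\kappa(\{\gamma\})(1-\gamma)^{-k}w\binom kt$. As $\kappa(\{\gamma\})$ is bounded below in terms of $A$ and $B$, we get $\epsilon_{d-1}(X)\le C(A,B)\sqrt\gamma\,(1-\gamma)^k$.

\smallskip\noindent{\em The links.} Condition on all the symbols but $s_1,\dots,s_m$, where $m\ge2$. The link walk is the tensor product of the chain $s_1\to s_2$ with a walk on labels, whose nontrivial eigenvalue lies in $[-\gamma,0]$. So it suffices to prove $\Cov(g(s_1),g(s_2))\le\gamma\Var g(s_1)$ for all $g$.

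We use the following fact~\cite[Theorem~2.7]{Pem00}: if the weight of a bit string is a log-concave function, with interval support, of its number of ones, then any two bits have nonpositive covariance. Given $(h,\Gamma)$, the $x_j$ are i.i.d.\ and independent of $\xi$. Hence
\[
\Cov(g(s_1),g(s_2))\le\Var\E[g\mid h,\Gamma],\qquad\text{where }g=g(s_1).
\]
The conditional law of $\Gamma$ is the same for both signs of $h$, when both are possible. When $h=0$, $\Gamma$ does not affect the symbols, so we may give it that law as well. Then $\Gamma$ is independent of $(h,\xi)$, and $x_1=hY$ for a coin $Y$ with bias $\Gamma$. Let $\bar\Gamma=\E\Gamma$. Let $\eta=\Var\E[\xi_1\mid h]/\Var\xi_1$ be the squared maximal correlation of $h$ and $\xi_1$, with $\eta=0$ if $\xi_1$ is constant.

By conditioning also on $Y$, every function $u$ satisfies $\E\Var(u(h)\mid s_1)\ge(1-\bar\Gamma)(1-\eta)\Var u(h)$. Maximal correlation is symmetric, so $\E\Var(g\mid h)\ge(1-\bar\Gamma)(1-\eta)\Var g$. Given $h$, the symbol depends on $\Gamma$ only through $Y$, whose squared maximal correlation with $\Gamma$ is $\Var\Gamma/(\bar\Gamma(1-\bar\Gamma))$. Therefore
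\[
\E\Var(g\mid h,\Gamma)\ge\Big(1-\frac{\Var\Gamma}{\bar\Gamma(1-\bar\Gamma)}\Big)\E\Var(g\mid h)\ge\Big(1-\frac{\E\Gamma^2}{\E\Gamma}\Big)(1-\eta)\Var g .
\]
It thus suffices to prove
\begin{equation}\label{slack}
\eta\le\gamma-\E\Gamma^2/\E\Gamma .
\end{equation}
If some conditioned $x_j$ is nonzero, then $h$ is determined, $\eta=0$, and~\eqref{slack} holds. Otherwise $\Gamma$ has law proportional to $(1-\Gamma)^{-m}\kappa(d\Gamma)$. Let $\Lambda\ge1$ be the mass of this measure. Then $(h,\xi)$ has weight $\Lambda^{|h|}\omega(|\xi|-t-hw)$.

\smallskip\noindent{\em The left side of~\eqref{slack}.} We show that $\eta\le C\min\{1/w^2,w^2/m^2\}$, with $C$ independent of $A$ and $B$. Put $J=\xi_1+\dots+\xi_m$.

Suppose $m\le w^2$. Then $\Lambda\le1+\kappa_0(1-\gamma)^{-m}\le2$. Replacing $\Lambda$ by $1$ leaves $\E[\xi_1\mid h]$ unchanged, and changes both variances in $\eta$ by a factor of at most $2$. So let $\Lambda=1$. The function $\sum_h\omega(j-hw)$ equals $1$ on $[-w,w]$ and is log-concave. Hence the bits satisfy~\eqref{local} with all $\gamma_j=0$. The proof of Lemma~\ref{mono}(c) uses only~\eqref{local} and exchangeability. For $F(J)=\E[u(h)\mid J]$ it gives
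\[
\Var\E[u(h)\mid\xi_1]\le\frac{\Var F}m\le\E\Var(F\mid\xi_1,\dots,\xi_{m-1}).
\]
Each $\sqrt{\Pr[h\mid J]}$ is $(\pi/2w)$-Lipschitz in $J$. So for $j$ and $j+1$ in the support of $J$,
\[
(F(j+1)-F(j))^2\le Cw^{-2}\big(\E[u^2\mid J=j]+\E[u^2\mid J=j+1]\big).
\]
Thus $\Var\E[u(h)\mid\xi_1]\le Cw^{-2}\E u^2$ for all $u$, which gives $\eta\le C/w^2$.

Suppose $m>w^2$, and put $p=\E\xi_1$. All three windows $|\xi|-t-hw\in[-w,w]$ correspond to values of $J$ in one interval of length $4w\le m/10$. Since $\E[\xi_1\mid h]=\E[J\mid h]/m$, we have $\Var\E[\xi_1\mid h]\le(4w/m)^2\Pr[h\ne1]$. This suffices if $1/10\le p\le9/10$. If $p<1/10$, the interval lies below $m/5$. There both $\binom m{J-w}$ and $\binom m{J-2w}$ are at most $(2J/m)\binom mJ$. Comparing the windows of $h=0$ and $h=-1$ with that of $h=1$ gives $\Pr[h\ne1]\le4p$. So again $\eta\le Cw^2/m^2$. The case $p>9/10$ is symmetric.

\smallskip\noindent{\em The right side of~\eqref{slack}.} It equals $\E[\Gamma\zeta]/\E\Gamma\ge\frac12\E[\zeta\mid\Gamma>0]$. Given $\Gamma>0$, the original law of $\zeta$ is reweighted by $(1+\zeta/(1-\gamma))^{-m}$, which lies between $e^{-2m\zeta}$ and $e^{-m\zeta/2}$. If $\gamma m\le A$, the atom at $\gamma/2$ has probability at least $1/2$. If $\gamma m>A$, the other two parts have total mass at most $1+4A/(\gamma m)\le5$. Their first moment is at least $(2A/\gamma)e^{-1}\int_0^{1/(2m)}\zeta\,d\zeta\ge A/(11\gamma m^2)$. Altogether,
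\[
\gamma-\frac{\E\Gamma^2}{\E\Gamma}\ge\min\Big\{\frac\gamma8,\frac A{110\gamma m^2}\Big\},\qquad\qquad\eta\le C\min\Big\{\frac\gamma B,\frac{4B}{\gamma m^2}\Big\}.
\]
Taking $B\ge\max\{8C,1600\}$ and then $A\ge440CB$ proves~\eqref{slack}.
\end{proof}

\end{document}
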